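\documentclass[11pt]{amsart}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\Foam}{\mathbf{Foam}}
\newcommand{\NFoam}{\mathbf{NFoam}}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}

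\title[Limits of infinite colored braids]{Classifying the Khovanov-Rozansky complexes of infinite colored braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the limiting Khovanov-Rozansky complex of every semi-infinite positive braid with arbitrarily colored strands, in both the $\mathfrak{sl}(N)$ and HOMFLY-PT settings. Apart from a finite initial braid, the limit is an idempotent complex. The idempotents that occur are classified by a preorder built from the pairs of strands that cross infinitely often. This gives a necessary and sufficient condition for the limit to categorify a highest weight projector, where Abel-Willis and Willis gave sufficient ones. We also bound the rate of convergence from both sides and treat braids with infinitely many negative crossings.
\end{abstract}

\maketitle

\section{Introduction}

Highest weight projectors can be categorified by twisting strands infinitely many times. Rozansky \cite{Roz} showed that the Khovanov complexes of the powers of the full twist converge to the categorified Jones-Wenzl projector of Cooper and Krushkal \cite{CK}. Rose \cite{Ros} carried this over to $\mathfrak{sl}(3)$, and Cautis \cite{Cau1} to $\mathfrak{sl}(N)$ with strands colored by arbitrary fundamental representations. The HOMFLY-PT versions are due to Hogancamp \cite{Hog1} and Cautis \cite{Cau2}.

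Many other infinite braids have the same limit. Call a semi-infinite braid word \emph{complete} if each generator occurs in it infinitely often. Islambouli and Willis \cite{IW} proved that every complete positive word gives the Cooper-Krushkal projector. Abel and Willis \cite{AW} proved the $\mathfrak{sl}(N)$ and HOMFLY-PT analogues when all strands have the same color. Willis \cite{Wil} then defined limits for several colors and obtained the projector for \emph{color-complete} braids, which roughly are those containing all the correctly colored crossings of the infinite full twist. Both \cite{AW} and \cite{Wil} also cover finitely many negative crossings, and certain braids that eventually split into side-by-side pieces.

In this text we find the limit of every positive braid. Let $\B$ be a semi-infinite braid word and $\B_\ell$ the word formed by its first $\ell$ letters. Each strand $x$ has a color $m(x)$, which lies in $\{1,\dots,N-1\}$ for $\mathfrak{sl}(N)$ and is any positive integer for HOMFLY-PT. We write $C(\beta)$ for the complex of a braid in either theory. Put $x\preceq y$ if there is a chain of strands from $x$ to $y$, with weakly increasing colors, in which consecutive strands cross infinitely often.

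\begin{theorem}[See Theorem \ref{thm-main} and Corollary \ref{cor-criterion}]\label{thm-intro}
Let $\B$ be any colored semi-infinite positive braid word, and let $s$ be sufficiently large. As $\ell$ runs over the levels at which the colors are in the same order as at level $s$,
\[
\lim_{\ell\to\infty} C(\B_\ell)\simeq C(\B_s)\otimes P_\B
\]
for an idempotent complex $P_\B$. Given the colors and the order of the strands at level $s$, the complex $P_\B$ and the preorder $\preceq$ determine each other. In particular, $P_\B$ is the categorified highest weight projector if and only if both of the following hold.
\begin{enumerate}
\item[(a)] The strands of each color form a complete braid.
\item[(b)] Whenever $a<b$ are consecutive among the colors that occur, there are infinitely many crossings between the colors $a$ and $b$.
\end{enumerate}
\end{theorem}

For example, \cite[Figure 1]{Wil} gives $(\sigma_1^2\sigma_2^2)^\infty$, colored $(i,j,k)$, as a complete braid that is not color-complete, because its outer strands never meet. By Theorem \ref{thm-intro}, its limit is the highest weight projector exactly when $i\le j\le k$ or $i\ge j\ge k$.

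The proofs in \cite{IW,AW,Wil} find full twists inside $\B_\ell$ and pull turnbacks or ladder rungs through them. As the example shows, there may be no full twists to find. We use only the simplest move from \cite{AW}, in which a rung is twisted through one crossing. If the two strands holding a rung cross anywhere above it, then up to terms of higher homological degree we can move that crossing down to the rung. This gives convergence. A computation on three strands shows that the limit depends only on $\preceq$, and a deformation argument shows that different preorders give different limits.

The same method measures the speed of convergence. Call a finite positive word a \emph{round} if any two strands are joined by a chain with monotone colors in which consecutive strands cross within the word. For one color, this just means that every generator occurs.

\begin{theorem}[See Theorem \ref{thm-rate} and Corollary \ref{cor-links}]
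If a colored positive braid with the same colors at both ends is a product of $k$ rounds, then its complex receives a map of homological order at least $k+1$ from the categorified highest weight projector. This bound is best possible for every choice of colors. The colored $\mathfrak{sl}(N)$ and HOMFLY-PT homologies of the closure agree with the stable homologies of torus links in homological degrees less than $k$.
\end{theorem}

An estimate of this kind for $1$-colored HOMFLY-PT homology, in terms of ``diagonals'', is given in \cite{AW}. Theorem \ref{thm-rate} also bounds the order from above by a count of crossings. We do not determine the exact order for every braid.

Finally, with one color, positivity is needed only to guarantee that a limit exists.

\begin{theorem}[See Theorem \ref{thm-negative}]
If the complexes of a complete unicolored semi-infinite word with crossings of either sign converge, then their limit is the categorified highest weight projector.
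\end{theorem}

Theorem \ref{thm-negative} also gives, for arbitrary colors, a sufficient condition for convergence that allows infinitely many negative crossings.

\subsection{Outline of paper}
Section 2 fixes conventions and lists the known facts that we use. Section 3 states and proves the classification. Section 4 concerns the rate of convergence and negative crossings.

\section{Background}

We recall the complexes of colored braids, four local facts about them, and the homological algebra of limits.

\subsection{Webs and colored braids}\label{subsec-webs}
We work in any one of three graded additive $2$-categories:
\begin{itemize}
\item the foam category $\NFoam$ of Queffelec and Rose \cite{QR}, with $N\geq2$;
\item its quotient $\NFoam^\bullet$, in which $N$ dots on a $1$-labeled facet vanish;
\item singular Bott-Samelson bimodules (see \cite{HRW}), in which case we put $N=\infty$.
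\end{itemize}
Objects are sequences of labels, and $1$-morphisms are direct sums of $q$-shifted upward webs. Edges labeled $0$ may be erased, and a web with a label greater than $N$ is zero. We write $XY$ for $X\otimes Y$, that is, for $X$ stacked on top of $Y$. We write $\one$ for an identity web and $t$ for the upward shift in homological degree.

Fix a set $\Lambda$ of $n\ge2$ strands with colors $1\le m(x)<N$. An \emph{arrangement} is a left-to-right ordering of $\Lambda$. Braid words are read from top to bottom and have an arrangement at each level. A word goes \emph{from $v$ to $u$} if its bottom is $v$ and its top is $u$. It is \emph{pure} if $u=v$, and \emph{color-pure} if $u$ and $v$ give the same sequence of colors.

A \emph{rung} of thickness $r$ is a web in which one edge, labeled $r$, runs from an upright to an adjacent upright. Consider a crossing between colors $a\ge b$. For $0\le r\le b$, let $W_r$ be the web which, read upwards, moves $r$ from the upright labeled $b$ to the one labeled $a$ and then moves $a-b+r$ back. Thus $W_0$ is a single rung, and $W_0=\one$ if $a=b$. The positive and negative crossings with these ends have complexes
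\begin{equation}\label{eq-crossings}
\begin{aligned}
T&=\bigl(W_0\to tq\,W_1\to\cdots\to(tq)^bW_b\bigr),\\
T^-&=\bigl((tq)^{-b}W_b\to\cdots\to(tq)^{-1}W_1\to W_0\bigr).
\end{aligned}
\end{equation}
The complex $C(\beta)$ is the product of the complexes of the letters of $\beta$. Our $T$ is normalized as in \cite{AW,Wil}, while their colored negative crossing is $(tq)^bT^-$.

\subsection{Rungs and ladder twisting}\label{subsec-facts}
A rung $\rho$ of thickness $r\ge1$ is \emph{outward} if its top labels are $a\ge b$, in either left-to-right order, and the labels beneath them are $a+r$ and $b-r$ respectively. When $a=b$, both directions are outward. Let $\rho^\dagger$ be the reflection of $\rho$ in a horizontal line. We use the following facts, in which $q$-shifts are omitted.

\begin{enumerate}
\item[(F1)] The complexes \eqref{eq-crossings} satisfy the braid relations, and positive and negative crossings are inverse, up to homotopy equivalence. No shifts occur here.
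\item[(F2)] For $r\ge1$ there are outward rungs $\rho,\rho'$ of thickness $r$ and rungs $Z,Z'$ with $W_r=Z\rho^\dagger\cong\rho'Z'$.
\item[(F3)] If $\rho$ is an outward rung of thickness $r$ on the two strands of $T$, then $T\rho\simeq t^r\rho'T'$, where $\rho'$ is an outward rung and $T'$ is a positive crossing. Likewise $\rho^\dagger T\simeq t^rT'\rho'^\dagger$.
\item[(F4)] On three adjacent uprights, a left rung and a right rung commute if both leave the middle upright or both enter it.
\end{enumerate}

For (F1) see \cite{QR} and \cite[Proposition 2.25]{HRW}. Facts (F2) and (F4) are the square switch and associativity isomorphisms of webs \cite{QR,HRW}. Fact (F3) is ladder twisting \cite[\S2.2 and \S4.2]{AW}, a consequence of fork sliding and twisting (see also \cite[Proposition 2.27]{HRW}). Its shift is $\min(a,b)-\min(a+r,b-r)=r$. One may take rational coefficients throughout, but our proofs work over any subring of $\CC$ for which these facts hold.

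The list (F1)--(F4) is unchanged if the order of composition is reversed. So every statement deduced from it has a \emph{reflected} version, with top and bottom exchanged.

\subsection{Homological algebra}
All complexes are bounded below, and maps are degree-preserving chain maps up to homotopy. Let $h(X)\in\ZZ\cup\{\infty\}$ be the supremum of those $d$ for which $X$ is homotopy equivalent to a complex supported in degrees $\ge d$. Then $h(XY)\ge h(X)+h(Y)$. If $h(X)=\infty$ then $X\simeq0$. Indeed, every map from $X$ to a one-term complex is then null-homotopic, which lets one build a contraction degree by degree.

We call $X$ an \emph{extension} of $X'$ and $X''$ if there is a distinguished triangle $X'\to X\to X''$. In that case $h(X)\ge\min(h(X'),h(X''))$. The \emph{fiber} of $f\colon X\to X'$ is $\fib f=\mathrm{Cone}(f)[-1]$, and the \emph{homological order} of $f$ is $|f|_h=h(\fib f)$. The fiber of a composite is an extension of the two fibers. Rotating the triangle of $f$ gives
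\[
\min\bigl(h(X),|f|_h-1\bigr)=\min\bigl(h(X'),|f|_h-1\bigr).
\]

\begin{definition}\label{def-limit}
A sequence of complexes $X_k$ \emph{converges} to $L$ if there are maps $L\to X_k$ whose homological orders tend to infinity.
\end{definition}

If $X_k$ converges to $L$, then for all complexes $Y$ and $Z$ the identity above gives
\begin{equation}\label{eq-continuity}
h(ZLY)=\lim_{k\to\infty}h(ZX_kY).
\end{equation}

An inverse system $X_0\leftarrow X_1\leftarrow\cdots$ is \emph{Cauchy} if the orders of its maps tend to infinity.

\begin{theorem}[Rozansky \cite{Roz}]\label{thm-Cauchy}
A Cauchy inverse system converges to some $L$, through maps $L\to X_k$ that commute with the maps of the system.
\end{theorem}

The limits in \cite{IW,AW,Wil} come from particular inverse systems, so they are limits in the sense of Definition \ref{def-limit}. We will show that our sequences have only one limit in this sense. The choice of system therefore does not matter.

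\subsection{Infinite full twists}
Let $P(u)$ be the limit of the powers of the full twist on the arrangement $u$. Cautis \cite{Cau1} proved that for $\mathfrak{sl}(N)$ this limit exists and categorifies the projection of $\bigotimes_x\bigwedge^{m(x)}\CC_q^N$ onto its highest weight summand. See \cite{Hog1,Cau2} for the HOMFLY-PT setting. We call $P(u)$ the \emph{categorified highest weight projector}. These results serve only to identify $P(u)$, and our proofs do not depend on them.

\section{Main results}

We first state the classification and its consequences. Convergence is proved in \S\ref{subsec-proof}, and the limits are distinguished from each other in \S\ref{subsec-nonvanishing}.

\subsection{Main theorem and corollaries}
Let $Q$ be a partial order on $\Lambda$. We write $x\parallel y$ if $x$ and $y$ are incomparable in $Q$.

\begin{definition}
A \emph{$Q$-arrangement} is a linear extension of $Q$. A \emph{$Q$-braid} is a braid word all of whose arrangements are $Q$-arrangements, so that only incomparable strands cross. A $Q$-braid is \emph{full} if it is positive and every incomparable pair crosses in it.

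For a finite word $\beta$, let $Q(\beta)$ be the order in which $x<y$ if $x$ is to the left of $y$ at every level. For a semi-infinite word $\B$, let $Q(\B)$ be the order in which $x<y$ if $x$ is to the left of $y$ at all but finitely many levels.
\end{definition}

Two strands are incomparable in $Q(\B)$ exactly when they cross infinitely often.

\begin{definition}
Let $\preceq_Q$ be the preorder generated by the relations $x\preceq_Q y$ for $x\parallel y$ and $m(x)\le m(y)$. The \emph{saturation} $\overline Q$ is obtained from $Q$ by making any two distinct $\preceq_Q$-related strands incomparable. We call $Q$ \emph{saturated} if $\overline Q=Q$.
\end{definition}

Lemma \ref{lem-posets} shows that $\overline Q$ is a saturated partial order with the same preorder as $Q$. A saturated order is determined by its preorder together with any one of its arrangements.

Write $u_\ell$ for the arrangement at the bottom of $\B_\ell$. Call a level $s$ \emph{late} if every pair of strands that crosses below level $s$ does so infinitely often, and $u_s$ recurs infinitely often. All sufficiently large $s$ are late. Having fixed a late $s$, we always let $\ell\geq s$ run over the levels at which the sequence of colors is that of $u_s$.

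\begin{theorem}\label{thm-main}
There are complexes $P_Q(u)$, one for each saturated order $Q$ and $Q$-arrangement $u$, with the following properties.
\begin{enumerate}
\item $P_Q(u)P_Q(u)\simeq P_Q(u)$. If $\beta$ is a $Q$-braid from $v$ to $u$ with crossings of either sign, then up to homotopy equivalence $C(\beta)P_Q(v)$ depends only on $u$ and $v$. It is equivalent to $P_Q(u)$ if $\beta$ is color-pure.
\item Let $\B$ be a semi-infinite positive word, $s$ a late level, and $Q=\overline{Q(\B)}$. Then $C(\B_\ell)$ converges, and its only limit up to homotopy equivalence is
\[
C(\B):=C(\B_s)\,P_Q(u_s).
\]
\item Let $Q\ne Q'$ be saturated orders with a common arrangement $u$. For any braids $\alpha,\alpha'$ with bottom $u$, no shift of $C(\alpha)P_Q(u)$ is homotopy equivalent to $C(\alpha')P_{Q'}(u)$.
\end{enumerate}
\end{theorem}

Applying (2) to the infinite full twist shows that $P_Q(u)\simeq P(u)$ when $Q$ is the antichain, the order in which all strands are incomparable.

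\begin{corollary}\label{cor-criterion}
For a semi-infinite positive word $\B$, we have $C(\B)\simeq C(\B_s)P(u_s)$ if and only if conditions \textup{(a)} and \textup{(b)} of Theorem \ref{thm-intro} hold. When $\B_s$ is color-pure, this complex is $P(u_s)$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm-main}, the equivalence holds exactly when $\overline{Q(\B)}$ is the antichain, that is, when any two strands are $\preceq$-related.

A monotone chain between strands of one color stays within that color. So the strands of one color are all related exactly when their incomparability graph is connected. In any poset, the components of the incomparability graph are linearly ordered. Hence this graph is disconnected exactly when the braid formed by these strands eventually splits into a left and a right part, which means that (a) fails for this color.

Given (a), two consecutive colors are related exactly when (b) holds for them. The other pairs of colors follow by transitivity. The last sentence is Theorem \ref{thm-main}(1).
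\end{proof}

\begin{remark}
With one color, a saturated order divides $u$ into consecutive blocks, and $P_Q(u)$ consists of highest weight projectors placed side by side, as in \cite{AW}. With $n$ distinct colors, the saturated orders are the regularly labeled posets of Bj\"orner and Wachs. Their sets of linear extensions are the intervals of the weak order on $S_n$ \cite[Theorem 6.8]{BW}. The idempotents $P_Q(u)$ then correspond to the weak order intervals containing $u$.
\end{remark}

\begin{remark}
The complex of a bi-infinite positive word is defined in \cite{AW} as the product of the limits of its two halves. Theorem \ref{thm-main} and its reflection compute both halves, for any colors.
\end{remark}

\subsection{Proof of convergence}\label{subsec-proof}
The proof of parts (1) and (2) of Theorem \ref{thm-main} has four steps.
\begin{enumerate}
\item We simplify positive $Q$-braids, up to error terms that contain an outward rung.
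\item We show that a full $Q$-braid raises the degree of every such error term.
\item We show that a complex which kills the error terms for $Q$ also kills those for $\overline Q$.
\item We construct $P_Q(u)$ and compare it with an arbitrary $Q$-braid.
\end{enumerate}

We begin with the combinatorics. Any two arrangements are joined by a \emph{permutation braid}, a positive word in which no pair of strands crosses twice. It is unique up to braid moves, and it is a $Q$-braid if both of its ends are $Q$-arrangements. Braid moves do not change which pairs cross, so they take $Q$-braids to $Q$-braids.

\begin{lemma}\label{lem-posets}
Let $Q$ be a partial order on $\Lambda$.
\begin{enumerate}
\item[(a)] There is a pure full $Q$-braid at every $Q$-arrangement.
\item[(b)] If $Q$ is not saturated, some $Q$-arrangement has three consecutive strands $x,y,z$ such that $z$ covers $x$, both are incomparable to $y$, and $m(y)$ lies weakly between $m(x)$ and $m(z)$. Deleting the relation $x<z$ gives a partial order with the same preorder, and repeating this step leads to $\overline Q$.
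\item[(c)] If $Q$ is saturated, $x\parallel y$ and $m(x)=m(y)$, then exchanging $x$ and $y$ is an automorphism of $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a subset convex if no element outside it lies between two of its elements. A convex subset can be made consecutive in a $Q$-arrangement, in any order compatible with $Q$. To do so, list the other elements lying below some member, then the subset, then the rest. An incomparable pair is convex, so it crosses in some $Q$-braid. Joining such crossings by permutation braids proves (a).

If $Q$ is not saturated, the relation generating $\preceq_Q$ is not already transitive. So there are $x<z$ and $y$, incomparable to both, with $m(y)$ weakly between $m(x)$ and $m(z)$. Suppose $x<w<z$. Then $w\parallel y$, and $m(y)$ lies weakly between $m(x)$ and $m(w)$, or between $m(w)$ and $m(z)$. We may therefore shrink the interval until $z$ covers $x$, and then $\{x,y,z\}$ is convex. Deleting a cover relation leaves a partial order. The preorder is unchanged because $x$ and $z$ were already related through $y$. The process ends at a saturated order with the same preorder, which must be $\overline Q$. This proves (b).

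In (c), saturation shows that a third strand is incomparable to $x$ exactly when it is incomparable to $y$. A strand comparable to both cannot lie between them, so it is below both or above both.
\end{proof}

Next we define the error terms.

\begin{definition}
For a $Q$-arrangement $u$ and $d\in\ZZ$, let $\I_Q^d(u)$ be the smallest class of complexes that is closed under homotopy equivalence and extensions, and contains $0$ and all complexes
\[
C(\alpha)\,\rho\,Z.
\]
Here $\alpha$ is a positive $Q$-braid with top $u$, the web $\rho$ is an outward rung on two incomparable strands that are adjacent at the bottom of $\alpha$, and $Z$ is any complex with $h(Z)\ge d$.

A complex $X$ with bottom $u$ is \emph{$Q$-flat below} if $XC(\alpha)\rho\simeq0$ for all such $\alpha$ and $\rho$. The reflected notion is \emph{$Q$-flat above}.
\end{definition}

We omit $u$ when it is clear. Members of $\I_Q^d$ have $h\ge d$. The classes $\I_Q^d$ are preserved by stacking positive $Q$-braids on top, and $\I_Q^d\,Z\subset\I_Q^{d+e}$ when $h(Z)\ge e$. If $X$ is $Q$-flat below, then it kills every $\I^d_Q$, and $XC(\alpha)$ is $Q$-flat below for every positive $Q$-braid $\alpha$.

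The complexes \eqref{eq-crossings} come with a projection and an inclusion $T\to W_0\to T^-$. The fibers of these two maps are iterated extensions of the $t^rW_r$ and the $t^{1-r}W_r$ respectively, for $r\ge1$. So by (F2), for $X$ that is $Q$-flat below and a crossing of incomparable strands,
\begin{equation}\label{eq-switch}
XT\simeq XW_0\simeq XT^-.
\end{equation}

\begin{lemma}\label{lem-clasp}
There is a map $C(\sigma_i^2)\to\one$ whose fiber is an iterated extension of complexes $\rho Z$, where $\rho$ is an outward rung on the two strands and $h(Z)\ge1$. This fiber is also an iterated extension of complexes of the form $Z'\rho^\dagger$.
\end{lemma}

\begin{proof}
Apply $T\to W_0\to T^-$ to the lower crossing, and use $TT^-\simeq\one$. The fiber is built from the $t^rTW_r$ and $t^{1-r}TW_r$ with $r\geq1$. By (F2) and (F3), $TW_r\simeq t^r\rho Z$ with $h(Z)\ge0$, which proves the first claim. The second follows from (F2).
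\end{proof}

Maps from color-pure positive braids to the identity are also the basis of the inverse systems in \cite{Wil}. We need to know which rungs occur in their fibers.

\begin{lemma}\label{lem-reduce}
Let $\beta$ be a positive $Q$-braid from $v$ to $u$.
\begin{enumerate}
\item[(a)] Let $\beta_0$ be the permutation braid from $v$ to $u$. There is a map $C(\beta)\to C(\beta_0)$ whose fiber $F$ lies in $\I^1_Q(u)$ and satisfies $FX\simeq0$ for every $X$ that is $Q$-flat above.
\item[(b)] If $Q$ is saturated and $\beta$ is color-pure, there is a map $C(\beta)\to\one$ with fiber in $\I^1_Q(u)$. Moreover, a color-preserving automorphism of $Q$ takes $v$ to $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Tits' solution of the word problem in $S_n$, we can pass from $\beta$ to $\beta_0$ by braid moves and deletions of subwords $\sigma_i^2$. Every intermediate word is a $Q$-braid. Composing the maps given by (F1) and Lemma \ref{lem-clasp} proves (a).

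For (b), suppose that two strands $x,y$ of the same color cross in $\beta$. Delete that crossing using $T\to W_0=\one$. The fiber lies in $\I_Q^1(u)$ by (F2). The deletion exchanges the names $x$ and $y$ below the crossing, so by Lemma \ref{lem-posets}(c) the shorter word is again a color-pure $Q$-braid with top $u$. When no such crossings remain the word is pure, and (a) applies. Along the way $v$ has been carried to $u$ by automorphisms.
\end{proof}

The next proposition is the main estimate.

\begin{proposition}\label{prop-key}
If $\beta$ is a full $Q$-braid from $v$ to $u$, then $C(\beta)\,\I_Q^d(v)\subset\I_Q^{d+1}(u)$.
\end{proposition}

\begin{proof}
It suffices to show that $C(\beta\alpha)\rho\in\I_Q^1(u)$ for each generator $C(\alpha)\rho Z$. Let $x,y$ be the strands holding $\rho$. They cross in $\beta$, so we can write $\beta\alpha=\omega'\sigma\omega$, where $\sigma$ is their lowest crossing. Let $\omega_0$ be the permutation braid with the same ends as $\omega$. Lemma \ref{lem-reduce}(a) gives a map
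\[
C(\omega'\sigma\omega)\rho\longrightarrow C(\omega'\sigma\omega_0)\rho
\]
with fiber in $\I^1_Q(u)$. It remains to show that the target lies in $\I^1_Q(u)$.

The strands $x,y$ are adjacent at both ends of $\omega_0$ and do not cross in it. Let $\sigma'$ be the generator that crosses them at the bottom. Then $\sigma\omega_0$ and $\omega_0\sigma'$ are permutation braids with the same ends, so they are related by braid moves. If $\rho$ has thickness $r$, then (F1) and (F3) give
\[
C(\omega'\sigma\omega_0)\rho\simeq C(\omega'\omega_0)\,T\rho\simeq t^r\,C(\omega'\omega_0)\,\rho'\,T'.
\]
Here $\omega'\omega_0$ is a positive $Q$-braid, $\rho'$ is an outward rung on $x$ and $y$, and $r\ge1$.
\end{proof}

We now come to the step where the order of the colors enters.

\begin{lemma}\label{lem-saturate}
A complex whose bottom is a $Q$-arrangement is $Q$-flat below if and only if it is $\overline Q$-flat below.
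\end{lemma}

\begin{proof}
Every $Q$-braid is a $\overline Q$-braid, so $\overline Q$-flatness implies $Q$-flatness. Conversely, let $X$ be $Q$-flat below, with bottom $u$. It is enough to show that $X$ is $Q'$-flat below, where $Q'$ is obtained by deleting one relation $x<z$ as in Lemma \ref{lem-posets}(b).

Let $x,y,z$ be consecutive in the $Q$-arrangement $v$, with colors $(a,b,c)$. Choose a positive $Q$-braid $\alpha_0$ from $v$ to $u$. Let $\alpha$ be $\alpha_0$ with a positive crossing of $x$ and $y$ added at the bottom, so that the bottom of $\alpha$ reads $y,x,z$. Put $X_0=XC(\alpha_0)$. By \eqref{eq-switch}, $XC(\alpha)\simeq X_0W_0$.

We claim that $X_0W_0\rho\simeq0$ for every outward rung $\rho$ on $x$ and $z$. There are two cases.
\begin{itemize}
\item The bottom labels of $\rho$ are $(a+r,c-r)$. Then $a\ge b\ge c$, and the rungs $W_0$ and $\rho$ both leave the middle upright. After exchanging them by (F4), the upper rung goes from $(a,b+r,c-r)$ to $(a,b,c)$.
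\item The bottom labels of $\rho$ are $(a-r,c+r)$. Then $a\le b\le c$, and both rungs enter the middle upright. After exchanging them, the upper rung goes from $(a,b-r,c+r)$ to $(a,b,c)$.
\end{itemize}
In either case the upper rung is an outward rung on $y$ and $z$. It is killed by $X_0$, which proves the claim.

Let $\sigma$ be the generator crossing $x$ and $z$ below $\alpha$. By the claim and Lemma \ref{lem-clasp}, $XC(\alpha\sigma^2)\simeq XC(\alpha)$. Let $\tau$ be a pure full $Q$-braid at $u$, and let $\alpha^*$ be the word $\alpha$ written backwards. Then $\tau'=\tau\alpha\sigma^2\alpha^*$ is a pure full $Q'$-braid. Using Lemma \ref{lem-reduce}(a) for the pure $Q$-braids $\tau$ and $\alpha\alpha^*$, we get
\[
XC(\tau')\simeq XC(\alpha\sigma^2\alpha^*)\simeq XC(\alpha\alpha^*)\simeq X.
\]
For $Y\in\I_{Q'}^0(u)$, Proposition \ref{prop-key} now gives $h(XY)=h(XC(\tau')^kY)\ge h(X)+k$ for all $k$. Hence $XY\simeq0$.
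\end{proof}

We can now construct the idempotents. The formal arguments that follow are in the style of \cite{CK,Hog2}.

\begin{proposition}\label{prop-idempotent}
For each partial order $Q$ and $Q$-arrangement $u$, there is a map $\varepsilon\colon P_Q(u)\to\one$ with the following properties.
\begin{enumerate}
\item[(a)] $P_Q(u)$ is $Q$-flat below and above.
\item[(b)] $A=\fib\varepsilon$ is a limit of complexes in $\I_Q^1(u)$. In particular, $h(A)\ge1$ and $h(P_Q(u))\ge0$.
\item[(c)] If $X$ is $Q$-flat below, then $X\varepsilon$ is an equivalence. If $X$ is $Q$-flat above, then $\varepsilon X$ is an equivalence.
\end{enumerate}
Up to homotopy equivalence, the pair $(P_Q(u),\varepsilon)$ depends only on $\overline Q$ and the sequence of colors of $u$.
\end{proposition}

\begin{proof}
Choose a pure full $Q$-braid $\tau$ at $u$. Let $g\colon C(\tau)\to\one$ be the map of Lemma \ref{lem-reduce}(a), with fiber $F$. The map $C(\tau^k)g\colon C(\tau^{k+1})\to C(\tau^k)$ has fiber $C(\tau^k)F$, which lies in $\I_Q^{k+1}$ by Proposition \ref{prop-key}. These maps form a Cauchy system. Let $P=P_Q(u)$ be the limit given by Theorem \ref{thm-Cauchy}, and let $\varepsilon$ be its map to $C(\tau^0)=\one$.

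Part (a) follows from \eqref{eq-continuity}, Proposition \ref{prop-key} and its reflection. Let $A_k$ be the fiber of $C(\tau^k)\to\one$. It is an iterated extension of the $C(\tau^j)F$ with $j<k$, so it lies in $\I_Q^1$. By the octahedral axiom $A_k$ converges to $A$, which proves (b). In the two cases of (c) we have $XA_k\simeq0$ and $A_kX\simeq0$ respectively, so (c) follows from \eqref{eq-continuity}.

Suppose $(P',\varepsilon')$ is constructed at $u$ from other choices, or from another order with the same saturation. By Lemma \ref{lem-saturate} and its reflection, the notions of flatness agree. Then (a) and (c) give equivalences $P\leftarrow PP'\to P'$, and these commute with the maps to $\one$. Finally, two $\overline Q$-arrangements with the same colors differ by an automorphism, by Lemma \ref{lem-reduce}(b). So the same colored word $\tau$ can be used for both.
\end{proof}

\begin{definition}
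Let $Q$ be saturated. A \emph{$Q$-round} is a nonempty positive word $\gamma$ with $\overline{Q(\gamma)}=Q$. For a $Q$-braid $\beta$, let $R_Q(\beta)$ be the largest number of disjoint blocks of consecutive letters of $\beta$ that are $Q$-rounds. Let $\nu(\beta)$ be the sum, over the negative crossings of $\beta$, of the smaller of the two colors.
\end{definition}

The rounds of the introduction are the $Q$-rounds for the antichain.

\begin{proposition}\label{prop-lower}
Let $Q$ be saturated, and let $\beta$ be a $Q$-braid with bottom $v$. If $P_Q(v)Y\simeq0$, then
\[
h(C(\beta)Y)\ge h(Y)+R_Q(\beta)-\nu(\beta).
\]
In particular, $|C(\beta)\varepsilon|_h\ge1+R_Q(\beta)-\nu(\beta)$.
\end{proposition}

\begin{proof}
Call $Y$ null if $P_QY\simeq0$, where $P_Q$ is taken at the top arrangement of $Y$. For any $Q$-braid $\gamma$, the complex $P_QC(\gamma)$ is $Q$-flat below, by \eqref{eq-switch}. Hence $P_QC(\gamma)\simeq P_QC(\gamma)P_Q$, and so $C(\gamma)Y$ is null whenever $Y$ is.

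We may therefore apply $\beta$ to $Y$ piece by piece, from the bottom. A positive crossing does not lower $h$, and a negative crossing lowers it by at most the smaller color. It remains to show that a $Q$-round $\gamma$ raises $h$ on null complexes.

The word $\gamma$ is a full $Q(\gamma)$-braid, and $P_Q\simeq P_{Q(\gamma)}$. So $A$ is a limit of complexes in $\I^1_{Q(\gamma)}$, and Proposition \ref{prop-key} with \eqref{eq-continuity} gives $h(C(\gamma)A)\ge2$. If $Y$ is null, the triangle $AY\to P_QY\to Y$ shows that
\begin{equation}\label{eq-null}
Y\simeq t^{-1}AY.
\end{equation}
Therefore $h(C(\gamma)Y)\ge h(Y)+1$.

For the last statement take $Y=A$, which is null by Proposition \ref{prop-idempotent}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}(1)]
Idempotence follows from parts (a) and (c) of Proposition \ref{prop-idempotent}. Since $P_Q(v)$ is $Q$-flat above, the reflection of \eqref{eq-switch} lets us make the crossings of $\beta$ positive, starting from the bottom, without changing $C(\beta)P_Q(v)$. The other two claims now follow from the reflections of parts (a) and (b) of Lemma \ref{lem-reduce}.
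\end{proof}

\begin{lemma}\label{lem-unique}
Let $Q$ be saturated, and let $\gamma_k$ be color-pure $Q$-braids with top $u$. If $C(\gamma_k)$ converges to a complex $L$ that is $Q$-flat below, then $L\simeq P_Q(u)$.
\end{lemma}

\begin{proof}
Write $P=P_Q(u)$. The composites $f_k\colon L\simeq LP\to C(\gamma_k)P\simeq P$ have orders tending to infinity, and we may assume that all these orders are at least $2$. Put $e_k=\varepsilon\circ f_k\colon L\to\one$.

Since $|e_k|_h\ge1$, we have $\Hom(\fib e_k,\one)=0$, so every map $L\to\one$ factors through $e_k$. Thus $e_k=\lambda e_1$ and $e_1=\mu e_k$ for some $\lambda,\mu$ in the commutative ring $\End(\one)$. Since $|f_1|_h\ge2$, composition with $f_1$ is injective on $\Hom(P,\one)$. Hence $\mu\lambda\varepsilon=\varepsilon$. As $\varepsilon P$ is an equivalence, it follows that $\lambda P$ is an automorphism of $P$.

The maps $e_1P$ and $e_kP$ from $LP$ to $P$ therefore have the same order. But $e_kP=(\varepsilon P)\circ(f_kP)$ has order at least $|f_k|_h$. Letting $k\to\infty$ shows that $e_1P$ is an equivalence, so $L\simeq LP\simeq P$.
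\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}(2)]
Write $\B_\ell=\B_s\gamma_\ell$ and $P=P_Q(u_s)$. Each $\gamma_\ell$ is a color-pure $Q$-braid. Since $C(\B_s)$ is invertible, it suffices to show that $P$ is the unique limit of $C(\gamma_\ell)$.

Starting at any level from $s$ on, a long enough block $\gamma$ of $\B$ has $Q(\gamma)=Q(\B)$ and is thus a $Q$-round. Hence $R_Q(\gamma_\ell)\to\infty$. By Proposition \ref{prop-lower}, the maps
\[
P\simeq C(\gamma_\ell)P\xrightarrow{\,C(\gamma_\ell)\varepsilon\,}C(\gamma_\ell)
\]
have orders tending to infinity. If $L$ is any limit, then $h(LY)=h(PY)$ for all $Y$ by \eqref{eq-continuity}. So $L$ is $Q$-flat below, and $L\simeq P$ by Lemma \ref{lem-unique}.
\end{proof}

\begin{remark}
Applying the maps of Lemma \ref{lem-reduce}(b) between consecutive levels $\ell$ makes $C(\B_\ell)$ an inverse system. Its fibers are $C(\B_\ell)F$ with $F\in\I_Q^1$, so it is Cauchy by Proposition \ref{prop-lower}. Thus $C(\B)$ is also an inverse limit in the sense of \cite{AW,Wil}.
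\end{remark}

\subsection{Distinguishing the limits}\label{subsec-nonvanishing}
So far we have only shown that complexes vanish. For the opposite conclusion we decorate the strands with sets of roots of a deformed potential, as in the deformed link homologies of \cite{RW}. To treat all three $2$-categories at once, we let bimodules act on singularity categories. This is a form of the matrix factorization construction of \cite{KR}, whose relation to Soergel bimodules is developed in \cite{Bec}.

\begin{definition}
A subset $U\subset\Lambda$ \emph{cuts} a pair of strands if they can be named $x,y$ so that $x\in U$, $y\notin U$ and $m(x)\le m(y)$. Let $c_U(\beta)$ be the number of positive crossings of $\beta$ between cut pairs, minus the number of negative ones.
\end{definition}

\begin{proposition}\label{prop-nonvanishing}
Let $\beta$ be any braid word, and let $x\in U$, $y\notin U$ be a cut pair that is adjacent at the bottom of $\beta$. Let $\rho$ be the outward rung on this pair with bottom labels $m(x)-1$ and $m(y)+1$. Then $h(C(\beta)\rho)\le c_U(\beta)$.
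\end{proposition}

\begin{proof}
\emph{Step 1: an action of webs.} Put $M=N$ if $N$ is finite, and otherwise let $M$ be any integer greater than all the colors. Let $D$ be the sum of the colors. For a sequence of labels $\ba=(a_1,a_2,\dots)$ with sum $D$, let $R^\ba$ be the ring of invariants of $S_{a_1}\times S_{a_2}\times\cdots$ in $\CC[\xi_1,\dots,\xi_D]$. Its points are the tuples $\bS$ of multisets of complex numbers with sizes $a_1,a_2,\dots$. Put
\[
w=\sum_{i=1}^D\Bigl(\frac{\xi_i^{M+1}}{M+1}-\xi_i\Bigr).
\]

The critical points of $w$ are exactly the tuples in which each multiset consists of distinct $M$th roots of unity. To see this, suppose that $\zeta$ has multiplicity $k$ in one multiset. The first $k$ power sums of the corresponding $k$ differences $\xi_i-\zeta$ belong to a system of local coordinates, and the higher power sums vanish to second order. So the condition at $\zeta$ is that the first $k$ derivatives of $\xi^{M+1}/(M+1)-\xi$ vanish there. This means $k=1$ and $\zeta^M=1$.

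List the $M$th roots of unity as $\zeta_1,\dots,\zeta_M$, and give each strand $z$ the set
\[
S_z=\begin{cases}\{\zeta_1,\dots,\zeta_{m(z)}\}&\text{if }z\notin U,\\ \{\zeta_1,\dots,\zeta_{m(z)-1},\zeta_M\}&\text{if }z\in U.\end{cases}
\]
Let $w_0$ be the value of $w$ on these sets. Let $\D^\ba$ be the singularity category of $R^\ba/(w-w_0)$, that is, the bounded derived category of finitely generated modules modulo perfect complexes. We use three standard facts (see \cite{Orl}).
\begin{itemize}
\item The residue field $\CC_\bS$ of a point of the hypersurface is nonzero in $\D^\ba$ exactly when $\bS$ is critical. There are no nonzero maps between the residue fields of different points.
\item If some $a_j>M$, there are no critical points and $\D^\ba=0$.
\item If $a_j=1$, with variable $\xi$, then $\partial w/\partial\xi=\xi^M-1$ acts as zero on $\D^\ba$. Indeed, objects are represented by matrix factorizations of $w-w_0$, and differentiating a factorization gives a null-homotopy.
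\end{itemize}

Split and merge bimodules act on modules by induction and restriction along finite free ring extensions. These functors are exact and preserve perfect complexes. Hence webs and bimodule maps act on the additive categories $\D^\ba$, and complexes of webs act on complexes over $\D^\ba$.

At a critical point $\bS$, a split is unramified, so it sends $\CC_\bS$ to the sum of the residue fields given by all ways of dividing the set in question. A merge sends $\CC_\bS$ to the residue field given by the multiset union, which is zero in the singularity category unless the two sets are disjoint. Thus a rung of thickness $r$ sums over all ways of moving $r$ elements to a set that does not already contain them.

\emph{Step 2: a summand in degree $c_U(\beta)$.} For an arrangement $v$, let $\CC_v\ne0$ be the residue field of the sets $S_z$ listed in the order $v$. Consider a crossing from $v$ to $v'$.

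If its strands are not cut, one of their two sets contains the other. Then $W_r\CC_v=0$ for $r\ge1$, and $W_0\CC_v=\CC_{v'}$.

If its strands $z\in U$ and $z'\notin U$ are cut, then $|S_z|\le|S_{z'}|$ and $S_z\setminus S_{z'}=\{\zeta_M\}$. So $W_r\CC_v=0$ for $r\ge2$. The objects $W_0\CC_v$ and $W_1\CC_v$ are sums of residue fields at points where the final position of $z$ carries $(S_z\cap S_{z'})\cup\{\zeta\}$. For $W_0$ the element $\zeta$ runs over $S_{z'}\setminus S_z$. For $W_1$ it also takes the value $\zeta_M$, which gives $\CC_{v'}$. So $\CC_{v'}$ occurs only in $W_1\CC_v$. It is therefore a direct summand of $T\CC_v$ in degree $1$, and of $T^-\CC_v$ in degree $-1$.

Now let $\beta$ go from $v$ to $u$. Let $\bS$ be obtained from the point of $v$ by moving $\zeta_M$ from $S_x$ to $S_y$. Then $\CC_v$ is a summand of $\rho\,\CC_\bS$. By induction on the length of $\beta$, the complex $C(\beta)\rho\,\CC_\bS$ has $t^c\CC_u$ as a direct summand, where $c=c_U(\beta)$. Consequently, no endomorphism of $C(\beta)\rho\,\CC_\bS$ that is homotopic to the identity can vanish in degree $c$.

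\emph{Step 3: conclusion.} Suppose that $h(C(\beta)\rho)>c$. Then $C(\beta)\rho$ has an endomorphism $\varphi=1-d\eta-\eta d$ whose component $\varphi^c$ is zero. For bimodules this contradicts Step 2.

For foams, let $\Foam$ be the foam category with no bound on labels. The category $\NFoam$ is its quotient by the foams having a facet labeled more than $N$ \cite{QR}. There is a $2$-functor from $\Foam$ to bimodules, under which a dot becomes multiplication by a variable; see \cite{Wed} and \cite[Appendix A]{HRW}. The complex $C(\beta)\rho$ is defined over $\Foam$. Lift $\eta$ to $\Foam$, and define $\varphi$ there by the same formula.

Now $\varphi^c$ is a sum of foams of two kinds. Those of the first kind factor through a web with a label greater than $N$, and act as zero. Those of the second kind, which occur only for $\NFoam^\bullet$, carry $N$ dots on a $1$-labeled facet. Since $\xi^N$ acts as $1$, erasing these dots does not change their action. So $\varphi^c$ acts like a homogeneous bimodule endomorphism of degree $-N$, where the variables have degree $1$. Such an endomorphism of a finitely generated graded bimodule is nilpotent. A power of $\varphi$ therefore acts as zero in degree $c$, again contradicting Step 2.
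\end{proof}

Call $U$ an \emph{up-set} for $Q$ if $x\in U$ and $x\preceq_Qy$ imply $y\in U$. Equivalently, $U$ cuts no incomparable pair.

\begin{lemma}\label{lem-witness}
Suppose $U$ is not an up-set for $Q$, and let $v$ be a $Q$-arrangement. Then there is $Y\in\I_Q^0(v)$ such that $h(C(\beta)Y)\le c_U(\beta)$ for every braid word $\beta$ with bottom $v$.
\end{lemma}

\begin{proof}
A full $Q$-braid with top $v$ contains a crossing of a cut pair. Let $\alpha$ be the part above the highest such crossing, so that $c_U(\alpha)=0$. Take $Y=C(\alpha)\rho$, where $\rho$ is the rung of Proposition \ref{prop-nonvanishing} on that pair, and apply the proposition to $\beta\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}(3)]
The preorders of $Q$ and $Q'$ differ, and a preorder is determined by its up-sets. So we may assume that some $U$ is an up-set for $Q$ but not for $Q'$. Let $Y\in\I^0_{Q'}(u)$ be given by Lemma \ref{lem-witness}. Then $P_{Q'}(u)Y\simeq0$.

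Let $\tau$ be the pure full $Q$-braid used to construct $P_Q(u)$. Then $c_U(\tau^k)=0$, so $h(C(\tau^k)Y)\le0$ for all $k$. By \eqref{eq-continuity}, $P_Q(u)Y\not\simeq0$. Neither conclusion is affected by a shift, or by stacking an invertible complex on top.
\end{proof}

\section{Rates of convergence and negative crossings}

The estimates of the previous section hold for finite braids with crossings of either sign. We now draw their consequences.

\subsection{The rate of convergence}
For a $Q$-braid $\beta$ from $v$ to $u$, consider the map
\[
C(\beta)\varepsilon\colon C(\beta)P_Q(v)\longrightarrow C(\beta).
\]
Its source depends only on $u$ and $v$, and is $P_Q(u)$ if $\beta$ is color-pure. Its order measures how well $C(\beta)$ approximates the limit.

\begin{theorem}\label{thm-rate}
Let $Q$ be saturated, and let $\beta$ be a $Q$-braid with crossings of either sign. Then
\[
R_Q(\beta)-\nu(\beta)+1\;\le\;|C(\beta)\varepsilon|_h\;\le\;\min_U c_U(\beta)+1,
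\]
where $U$ runs over the subsets of $\Lambda$ that are not up-sets for $Q$. If $Q$ is the antichain, then for every choice of colors and every $k\ge1$ there is a product of $k$ rounds for which both bounds equal $k+1$.
\end{theorem}

\begin{proof}
The lower bound is Proposition \ref{prop-lower}. For the upper bound, take $Y$ as in Lemma \ref{lem-witness}. Then $h(Y)\ge0$ and $P_Q(v)Y\simeq0$, so \eqref{eq-null} gives
\[
c_U(\beta)\ge h(C(\beta)Y)\ge h(C(\beta)A)-1=|C(\beta)\varepsilon|_h-1.
\]

For the last claim, let $x$ be a strand of largest color, and let $y$ have the largest color among the others. Start from an arrangement that begins with $x,y$. Let $\theta$ be the full twist on the last $n-1$ positions, and let $\beta$ consist of the first $k$ blocks of
\[
(\theta\sigma_1)(\sigma_1\theta)(\theta\sigma_1)(\sigma_1\theta)\cdots.
\]
In each block, $x$ crosses $y$ once and crosses nothing else, while all pairs not containing $x$ cross. So each block is a round. The set $U=\Lambda\setminus\{x\}$ is not an up-set, and $c_U(\beta)=k$.
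\end{proof}

The braid in this example is pure when $k$ is even. In general the two bounds can be far apart. For $\sigma_1^{2k}\sigma_2^{2k}$ on three strands of one color, they are $2$ and $2k+1$.

Let $\mathcal H$ denote the colored $\mathfrak{sl}(N)$ or HOMFLY-PT homology of the closure of a complex, with homological degree normalized as in \eqref{eq-crossings}. Then $\mathcal H(P(u))$ is the stable homology of the torus links $T(n,nj)$, colored by $u$, as $j\to\infty$.

\begin{corollary}\label{cor-links}
Let $\beta$ be a color-pure braid word with top $u$ that contains $k$ disjoint rounds. Then $\mathcal H(P(u))\to\mathcal H(C(\beta))$ is an isomorphism in homological degrees less than $k-\nu(\beta)$.
\end{corollary}

\begin{proof}
Both homologies are computed by applying an additive functor to each term and then taking homology. By Theorem \ref{thm-rate}, the fiber of $P(u)\to C(\beta)$ has no homology in degrees $\le k-\nu(\beta)$. The long exact sequence gives the result.
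\end{proof}

\subsection{Infinitely many negative crossings}
The order $Q(\B)$ and the notion of a late level do not involve the signs of crossings. Definition \ref{def-limit} also applies regardless of signs, since it requires no maps between the partial braids.

\begin{theorem}\label{thm-negative}
Let $\B$ be a semi-infinite word with crossings of either sign, $s$ a late level, and $Q=\overline{Q(\B)}$. Write $\B_\ell=\B_s\gamma_\ell$. Assume one of the following.
\begin{enumerate}
\item $R_Q(\gamma_\ell)-\nu(\gamma_\ell)\to\infty$.
\item All strands have the same color, and the sequence $C(\B_\ell)$ converges.
\end{enumerate}
Then $C(\B_\ell)$ converges to $C(\B_s)P_Q(u_s)$, and this is its only limit up to homotopy equivalence.
\end{theorem}

\begin{proof}
In case (1), the proof of Theorem \ref{thm-main}(2) applies, with the hypothesis in place of $R_Q(\gamma_\ell)\to\infty$.

In case (2), let $L$ be a limit of $C(\gamma_\ell)$. By Lemma \ref{lem-unique}, it suffices to show that $L$ is $Q$-flat below. With one color, $\ell$ runs over all levels from $s$ on, and the $Q$-braids are the words in those generators $\sigma_i$ for which $\sigma_i$ or $\sigma_i^{-1}$ occurs infinitely often.

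Suppose that $\sigma_i^{e}$ occurs infinitely often, where $e=\pm1$. Take limits over those $\ell$ with $\gamma_{\ell+1}=\gamma_\ell\sigma_i^e$. For every $Y$, equation \eqref{eq-continuity} gives
\[
h\bigl(LC(\sigma_i^e)Y\bigr)=\lim h\bigl(C(\gamma_{\ell+1})Y\bigr)=h(LY).
\]
Replacing $Y$ by $C(\sigma_i^{-e})Y$ gives the same identity for the other sign. Hence $h(LC(\alpha)Y)=h(LY)$ for every $Q$-braid $\alpha$.

Let $\rho$ be an outward rung on incomparable strands in positions $i$ and $i+1$. By (F3),
\[
h\bigl(LC(\alpha)\rho\bigr)=h(L\rho)=h\bigl(LC(\sigma_i^k)\rho\bigr)\ge h(L)+k
\]
for all $k$. So $LC(\alpha)\rho\simeq0$, as required.
\end{proof}

If $\B$ is unicolored and complete, then $Q$ is the antichain and the limit is the categorified highest weight projector. Condition (1) allows a positive proportion of the crossings to be negative. It is only a sufficient condition, and we do not characterize the convergent words with crossings of both signs.

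\end{document}
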